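# Ensemble master equation for a trapped-atom clock with exchange losses and spin rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble master equation is derived for a thermal two-state Bose gas with losses of any order, with the exchange part of the loss retained. The interstate loss then depends on the coherence. The existing ensemble model is recovered for a pure spin state, but otherwise overestimates this loss by up to a factor of two. For one- and two-body losses, the new equation is obtained from the kinetic model of the identical spin rotation effect (ISRE), with explicit error bounds, when either elastic collisions or spin rotation are fast. Interstate loss amplifies any spin impurity. In the infinite-range ISRE model this gives a sharp bound on the time-integrated coherence, whatever the exchange strength or echo sequence. For a clock with one stretched state, such as $^{87}$Rb, the Ramsey evolution without pure dephasing is solved exactly for every mixed initial state, including the collisional phase.

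## I. Introduction

The resolution of Ramsey's method [1] grows with the interrogation time, and trapping the atoms makes that time long in a compact apparatus. Spin self-rephasing by the ISRE has extended the coherence of trapped thermal clouds to tens of seconds [2,3]. On this scale a substantial part of the cloud is lost, so a clock model has to describe loss and spin dynamics together.

Ivannikov [4] obtained an ensemble master equation with one- and two-body losses. It assumes rapid rethermalization, factorizes the field correlations into densities, and restores bosonic bunching by multiplying each $M$-body rate by $M!$ [5]. That work leaves the equation unsolved and proposes combining it with the ISRE model of Ref. [2], which has no loss. Later work on self-rephasing has treated the clock noise budget [6], state-dependent traps [7] and pure dephasing [8]. Two-body loss has been coupled to spin dynamics for fermions [9–11], and in mean-field Bloch equations for bosonic lattice clocks [12].

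A constant bunching factor cannot describe a decohering cloud. The interstate pair correlation is known to be 2 in a coherent superposition and 1 in a mixture [13,14]. In elastic collisions the difference is carried by the Hartree–Fock exchange field [15]. We apply the same idea to the losses and work out its consequences.

We first derive the ensemble equation for losses of any order [Eqs. (6) and (7)]. We then add the losses to the ISRE model and bound the error of the ensemble description [Eqs. (10) and (14)]. Next we obtain the coherence bound [Eq. (16)] and the long-time contrast exponents [Eq. (17)]. Finally, we solve the Ramsey problem for a stretched-state clock [Eqs. (20) and (21)]. To our knowledge these bounds and solutions are new.

## II. Master equation with exchange losses

We normalize the $2\times2$ ensemble density matrix $\rho$ to the initial atom number $N_0$ and write

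$$
x=\rho_{11},\quad y=\rho_{22},\quad c=|\rho_{12}|^2,\quad N=x+y,\quad \theta=\frac{c}{xy},\quad C=\frac{2\sqrt c}{N}. \tag{1}
$$

Here $N$ is the surviving fraction and $C$ is the Ramsey contrast. The degree of coherence $\theta$ is 1 for a pure spin state and 0 for an incoherent mixture. We set $\hbar=1$.

The microscopic loss model is that of Ref. [4]. Channel $b=(b_1,b_2)$ removes $M=b_1+b_2$ atoms:

$$
(\partial_t\hat\varrho)_{\rm loss}=\sum_b g_b\int d^3r\,\Big(\hat O_b\hat\varrho\,\hat O_b^\dagger-\tfrac12\{\hat O_b^\dagger\hat O_b,\hat\varrho\}\Big),\qquad \hat O_b=\hat\Psi_1^{b_1}\hat\Psi_2^{b_2}. \tag{2}
$$

Let $G_{ij}(\mathbf r,\mathbf r')=\langle\hat\Psi_j^\dagger(\mathbf r')\hat\Psi_i(\mathbf r)\rangle$ and $\partial_i=\partial/\partial\hat\Psi_i$. The commutation relations give, without approximation,

$$
(\partial_tG_{ij})_{\rm loss}=-\frac12\sum_b g_b\Big[\big\langle\hat\Psi_j^\dagger(\mathbf r')\,[(\partial_i\hat O_b)^\dagger\hat O_b](\mathbf r)\big\rangle+\big\langle[\hat O_b^\dagger\,\partial_j\hat O_b](\mathbf r')\,\hat\Psi_i(\mathbf r)\big\rangle\Big]. \tag{3}
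$$

We close Eq. (3) with Wick's theorem, as is standard for a weakly interacting gas above condensation. Normally ordered averages are then moments $\mathbb E[\cdot]$ of a complex Gaussian field with covariance $G$. Contracting the single field in each term gives

$$
(\partial_tG)_{\rm loss}=-\tfrac12\big[\mathcal L(\mathbf r)G+G\mathcal L(\mathbf r')\big],\qquad
\mathcal L_{ij}=\sum_b g_b\,\mathbb E\big[\overline{\partial_iO_b}\,\partial_jO_b\big]. \tag{4}
$$

The matrix $\mathcal L$ is a sum of Gram matrices, so it is positive semidefinite. It is also the gradient of the local event rate $\mathcal F=\sum_bg_b\mathbb E|O_b|^2$, in the sense that $d\mathcal F=\operatorname{Tr}[\mathcal L\,dG(\mathbf r,\mathbf r)]$. This holds because differentiating a Wick expansion with respect to $G_{ji}$ removes one contraction.

To evaluate $\mathbb E|O_b|^2$, count the pairings in which $l$ fields $\psi_1$ are contracted with $\bar\psi_2$. Then $l$ fields $\psi_2$ must be contracted with $\bar\psi_1$, and the number of pairings is

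$$
\Big[\tbinom{b_1}{l}\tbinom{b_2}{l}\,l!\Big]^2(b_1-l)!\,(b_2-l)!=b_1!\,b_2!\tbinom{b_1}{l}\tbinom{b_2}{l}.
$$

Therefore $\mathbb E|O_b|^2=G_{11}^{b_1}G_{22}^{b_2}P_b(\theta)$, with the local value of $\theta$ and

$$
P_b(\theta)=b_1!\,b_2!\sum_l\binom{b_1}{l}\binom{b_2}{l}\theta^l. \tag{5}
$$

For example, $P_{(1,1)}=1+\theta$ and $P_{(2,1)}=2+4\theta$. Vandermonde's identity gives $P_b(1)=M!$, whereas $P_b(0)=b_1!\,b_2!$. In a channel involving both states, the $M!$ rule thus holds only at full coherence.

## III. Ensemble decay rates

In a thermalized cloud $G(\mathbf r,\mathbf r)=N_0f(\mathbf r)\rho$, where $f$ is the normalized density profile. We integrate Eq. (4) over the cloud. We add the drive $H=\frac12(\Omega\sigma_x-\Delta\sigma_z)$ and the pure dephasing $\mathcal D\rho=\frac14\Gamma_d(\sigma_z\rho\sigma_z-\rho)$. The ensemble master equation for losses of any order is

$$
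\begin{gathered}
\dot\rho=-i[H,\rho]-\tfrac12\{L(\rho),\rho\}+\mathcal D\rho,\qquad
L=\begin{pmatrix}F_x&F_c\,\rho_{12}\\F_c\,\rho_{21}&F_y\end{pmatrix}\ge0,\\
F(x,y,c)=\sum_b g_bN_0^{M-1}\Big(\int f^M d^3r\Big)\,x^{b_1}y^{b_2}P_b\Big(\frac{c}{xy}\Big).
\end{gathered} \tag{6}
$$

Subscripts on $F$ denote partial derivatives. Since $F$ is a polynomial with nonnegative coefficients, $F_c\ge0$.

The detuning may include the collisional shift [13,15]: $\Delta=\Delta_R+\chi_1x+\chi_2y$. Here $\chi_1=8\pi\bar n(a_{12}-a_{11})/m$ and $\chi_2=8\pi\bar n(a_{22}-a_{12})/m$, where $a_{ij}$ are the scattering lengths, $m$ is the atomic mass, and $\bar n=N_0\int f^2d^3r$.

For one- and two-body losses we keep the constants of Ref. [4]: the one-body rates $\Gamma_1,\Gamma_2$, and $\Gamma_{ij}=2\bar n\gamma_{ij}^{\rm BEC}$. Then

$$
F=\Gamma_1x+\Gamma_2y+\tfrac12\big[\Gamma_{11}x^2+\Gamma_{22}y^2+\Gamma_{12}(xy+c)\big],
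$$

and Eq. (6) becomes

$$
\begin{aligned}
\dot x&=-\Gamma_1x-\Gamma_{11}x^2-\tfrac12\Gamma_{12}\big(xy+|\rho_{12}|^2\big)+\tfrac i2\Omega(\rho_{12}-\rho_{21}),\\
\dot y&=-\Gamma_2y-\Gamma_{22}y^2-\tfrac12\Gamma_{12}\big(xy+|\rho_{12}|^2\big)-\tfrac i2\Omega(\rho_{12}-\rho_{21}),\\
\dot\rho_{12}&=(i\Delta-\varkappa)\rho_{12}+\tfrac i2\Omega(x-y).
\end{aligned} \tag{7}
$$

Here $\varkappa=\varkappa_1+\varkappa_2x+\varkappa_3y$, with $\varkappa_1=(\Gamma_1+\Gamma_2+\Gamma_d)/2$, $\varkappa_2=(\Gamma_{11}+\Gamma_{12})/2$ and $\varkappa_3=(\Gamma_{22}+\Gamma_{12})/2$.

Reference [4] has $\Gamma_{12}xy$ in place of $\frac12\Gamma_{12}(xy+c)$. No choice of constants removes this difference. Compare an ideal thermal cloud after a $\pi/2$ pulse with two independent thermal clouds, one in each state, having the same densities. Both states are exactly Gaussian, so Eq. (2) gives initial interstate loss rates in the ratio $2:1$. The equations of Ref. [4] give them the same rate.

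For later use, let $\Gamma=\max\Gamma_{ij}$ and $\Gamma_*=\max(\Gamma_1,\Gamma_2)+\Gamma$. The two-body part of $L$ is linear in $\rho$:

$$
L_2(\rho)=\tfrac12\Gamma_{12}(N+\rho)+\operatorname{diag}\big[(\Gamma_{11}-\Gamma_{12})x,\ (\Gamma_{22}-\Gamma_{12})y\big].
$$

Hence $0\le L_2\le\Gamma N$ and $0\le L\le\Gamma_*$.

## IV. Inhomogeneous dephasing and spin rotation

Atoms of different motional energy $E$ precess at different rates. Following Ref. [2], we give each energy class a matrix $\rho_E$. From here on $\langle\cdot\rangle$ denotes the thermal average over $E$, and $\rho=\langle\rho_E\rangle$.

Class $E$ sees the mean field $\rho^K_E=\langle K(E,E')\rho_{E'}\rangle_{E'}$. The overlap kernel $K$ is symmetric and nonnegative, with mean 1. We write $k_E=\langle K(E,E')\rangle_{E'}\le k$. In a harmonic trap one may take $k=2^{3/2}$, the ratio of peak to mean density.

Averaging the one- and two-body terms of Eq. (4) over an orbit produces the same kernel. The kinetic equation of Ref. [2] with losses is therefore

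$$
\dot\rho_E=-i\big[H+\tfrac12\delta_E\sigma_z+\omega\rho_E^K,\ \rho_E\big]-\tfrac12\{L(\rho^K_E),\rho_E\}+\gamma_c(\rho-\rho_E)+\mathcal D\rho_E. \tag{8}
$$

Here $\omega$ is the exchange rate at the initial density and $\gamma_c(t)\ge0$ is the lateral collision rate. The detunings $\delta_E$ have mean zero and rms value $\delta$. The infinite-range model used in Ref. [2] is $K=1$.

We take $\rho_E(0)=\rho(0)$, with unit trace. Equation (8) has the form $\dot\rho_E=Q\rho_E+\rho_EQ^\dagger$ plus positive gain terms, so $\rho_E\ge0$. Its trace shows that $\operatorname{Tr}\rho_E\le1$. Define $\eta_E=\rho_E-\rho$ and $\|\eta\|^2=\langle\operatorname{Tr}\eta_E^2\rangle$.

**Fast collisions.** Let $K$, $\omega$ and the drive be arbitrary, and let $\gamma_c\ge\gamma_{\min}>0$ on the interval considered. We have $\frac12\partial_t\|\eta\|^2=\langle\operatorname{Tr}\eta_E\dot\rho_E\rangle$, and the terms of Eq. (8) contribute as follows.

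- The drive contributes zero.
- Exchange contributes zero, because $\operatorname{Tr}\rho_E[\rho_E^K,\rho_E]=0$ and, by symmetry of $K$, $\langle[\rho_E^K,\rho_E]\rangle=0$.
- One-body loss and $\mathcal D$ give nonpositive terms.
- The detunings and two-body loss give at most $(\delta+k\Gamma)\|\eta\|$.
- Lateral collisions give $-\gamma_c\|\eta\|^2$.

Thus $\|\eta\|\le(\delta+k\Gamma)/\gamma_{\min}$. The average of Eq. (8) is Eq. (7) plus the residual

$$
\mathcal R=-\tfrac i2\langle\delta_E[\sigma_z,\eta_E]\rangle-\tfrac12\langle\{L_2(\rho_E^K),\eta_E\}\rangle-\tfrac12\{L_2(\langle k_E\eta_E\rangle),\rho\}. \tag{9}
$$

Splitting a Hermitian matrix $X$ into positive and negative parts gives $\|L_2(X)\|_{\rm op}\le\sqrt2\,\Gamma\|X\|_{\rm HS}$, where HS denotes the Hilbert–Schmidt norm. The three terms of Eq. (9) are then bounded by $\delta\|\eta\|$, $k\Gamma\|\eta\|$ and $\sqrt2\,k\Gamma\|\eta\|$. Consequently,

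$$
\|\mathcal R\|_{\rm HS}\le\frac{(\delta+3k\Gamma)^2}{\gamma_{\min}}. \tag{10}
$$

This makes the assumption of rapid rethermalization quantitative.

**Fast spin rotation.** Self-rephasing clocks work at $|\omega|\gg\delta,\gamma_c$, where Eq. (10) need not be small. Take $K=1$, $\Omega=0$, static $\delta_E$ and any $\gamma_c(t)\ge0$, and put $\varepsilon=\delta/|\omega|$. The argument below adapts the idea of protection by an exchange energy gap [16] to a cloud that loses atoms.

Write $\mathbf s_E=\operatorname{Tr}\boldsymbol\sigma\rho_E$, $\mathbf S=\langle\mathbf s_E\rangle$, $\mathbf J=\langle\delta_E\mathbf s_E\rangle$ and $V=2\|\eta\|^2$. The commutator in Eq. (8) is a precession about $(\delta_E-\Delta)\hat{\mathbf z}+\omega\mathbf S$. The population equations in Eq. (7) hold exactly, and

$$
\dot c=-2\varkappa c+r,\qquad \dot J_z=-2\omega r-\gamma_cJ_z-h,\qquad \dot V\le-2\gamma_cV-4r, \tag{11}
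$$

where

$$
r=\tfrac12\mathbf S\cdot(\hat{\mathbf z}\times\mathbf J),\qquad h=\tfrac12\big\langle\delta_E\operatorname{Tr}\sigma_z\{L,\eta_E\}\big\rangle .
$$

In $\dot V$ we dropped the loss term $-4\langle\operatorname{Tr}L\eta_E^2\rangle$ and the dephasing term, both nonpositive. The Cauchy–Schwarz inequality gives $|J_z|\le\delta\sqrt V$ and $|h|\le\Gamma_*\delta\sqrt V$.

The term $r$ cancels in $Y=V-2J_z/\omega$:

$$
\dot Y\le-\gamma_c(V+Y)+2\Gamma_*\varepsilon\sqrt V,\qquad Y(0)=0.
$$

Since $Y\ge V-2\varepsilon\sqrt V$, the quantity $R=\sqrt{Y+\varepsilon^2}$ is real and $\sqrt V\le\varepsilon+R$. Whenever $Y>0$ we have $R>\varepsilon$, so $2R\dot R\le4\Gamma_*\varepsilon R$. It follows that $R\le\varepsilon(1+2\Gamma_*t)$ and $\sqrt V\le2\varepsilon(1+\Gamma_*t)$. With $j=J_z/2\omega$,

$$
|j|\le j_*(t)\equiv\varepsilon^2(1+\Gamma_*t),\qquad |h/2\omega|\le\Gamma_*j_*. \tag{12}
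$$

Let $\hat x,\hat y,\hat c$ solve Eq. (7) with the same initial data. Set $\xi_1=x-\hat x$, $\xi_2=y-\hat y$ and $\xi_3=c+j-\hat c$. Eliminating $r$ from Eq. (11) gives

$$
\begin{aligned}
\dot\xi_1&=-\big[\Gamma_1+\Gamma_{11}(x+\hat x)+\tfrac12\Gamma_{12}y\big]\xi_1-\tfrac12\Gamma_{12}(\hat x\xi_2+\xi_3-j),\\
\dot\xi_2&=-\big[\Gamma_2+\Gamma_{22}(y+\hat y)+\tfrac12\Gamma_{12}x\big]\xi_2-\tfrac12\Gamma_{12}(\hat y\xi_1+\xi_3-j),\\
\dot\xi_3&=-2\varkappa\xi_3-2\hat c(\varkappa_2\xi_1+\varkappa_3\xi_2)+(2\varkappa-\gamma_c)j-h/2\omega.
\end{aligned} \tag{13}
$$

The first term on each right-hand side is a damping. We also have $\hat c\le\frac14$, $\varkappa_{2,3}\le\Gamma$ and $2\varkappa\le2\Gamma_*+\Gamma_d$. Hence $W=|\xi_1|+|\xi_2|+2|\xi_3|$ obeys

$$
\dot W\le\tfrac32\Gamma W+(2\gamma_c+2\Gamma_d+7\Gamma_*)j_*,\qquad W(0)=0.
$$

Gronwall's inequality and $|c-\hat c|\le|\xi_3|+j_*$ yield

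$$
|x-\hat x|+|y-\hat y|+2|c-\hat c|\le\frac{\delta^2}{\omega^2}\,(1+\Gamma_*t)\,e^{3\Gamma t/2}\Big[2+\int_0^t(2\gamma_c+2\Gamma_d+7\Gamma_*)\,dt'\Big]. \tag{14}
$$

In the self-rephasing limit, Eq. (7) therefore gives the populations and the fringe amplitude with an error of order $(\delta/\omega)^2$. This remains true without any lateral collisions.

## V. Decay of coherence

Let $\Omega=0$ and allow losses of any order. Equation (6) gives

$$
\dot x=-xF_x-cF_c,\qquad \dot y=-yF_y-cF_c,\qquad \partial_t\det\rho=-(F_x+F_y)\det\rho+\Gamma_dc.
$$

Using $1-\theta=\det\rho/xy$, we find

$$
\partial_t\ln(xy)=-(F_x+F_y)-NF_c\theta,\qquad \dot\theta=-NF_c\,\theta(1-\theta)-\Gamma_d\theta. \tag{15}
$$

For two-body loss $F_c=\Gamma_{12}/2$, while Ref. [4] gives only $\dot\theta=-\Gamma_d\theta$. The pure states, on which the two models agree, are thus unstable: interstate loss amplifies $1-\theta$.

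Spin rotation cannot prevent this. Consider Eq. (8) with $K=1$, $\Omega=0$, any $F$, and arbitrary time-dependent $\delta_E$, $\omega$ and $\gamma_c$. The population equations are unchanged, so the first relation in Eq. (15) still holds. Assume $\theta_0=\theta(0)<1$ and define $\mu=\langle\sqrt{\det\rho_E}\rangle$.

For positive definite $2\times2$ matrices, the arithmetic–geometric mean inequality gives

$$
\operatorname{Tr}X^{-1}X'\ge2\sqrt{\det X'/\det X}.
$$

Taking $X=\rho$, $X'=\rho_E$ and averaging shows that $\mu\le\sqrt{\det\rho}$. Taking $X=\rho_E$, $X'=\rho$ shows that lateral collisions add at least $\gamma_c(\sqrt{\det\rho}-\sqrt{\det\rho_E})$ to $\partial_t\sqrt{\det\rho_E}$. The average of this contribution is nonnegative.

The commutator preserves $\det\rho_E$, and $\mathcal D$ cannot decrease it. Loss reduces $\sqrt{\det\rho_E}$ at the rate $\frac12\operatorname{Tr}L$. Therefore $\dot\mu\ge-\frac12(F_x+F_y)\mu$, and

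$$
\partial_t\ln\frac{\mu^2}{xy}\ge NF_c\theta .
$$

The ratio $\mu^2/xy$ starts at $1-\theta_0$ and never exceeds $1-\theta$. Both $\theta$ and this ratio are unchanged by instantaneous $\pi$ pulses. For any exchange rate, inhomogeneity and echo sequence, we conclude that

$$
1-\theta(t)\ge(1-\theta_0)\exp\!\int_0^tNF_c\theta\,dt',\qquad
\int_0^\infty NF_c\theta\,dt\le\ln\frac1{1-\theta_0}. \tag{16}
$$

Both bounds are sharp. By Eq. (15), the first is an equality when $\delta_E=\Gamma_d=0$. The second is then also an equality if $\int NF_c\,dt$ diverges.

Equation (15) also fixes the long-time contrast. Take two-body loss alone, with $\Gamma_d=0$, $\Gamma_{12}>0$ and $0<\theta_0<1$. Define

$$
A=\frac{\Gamma_{11}}{\Gamma_{12}},\qquad B=\frac{\Gamma_{22}}{\Gamma_{12}},\qquad p=\frac xN,\qquad \phi=\ln\frac xy,\qquad \tau=\frac{\Gamma_{12}}2\int_0^tN\,dt'.
$$

Since $N\ge(1+\Gamma t)^{-1}$, we have $\tau\to\infty$. Equations (7) and (15) give $\theta/(1-\theta)\propto e^{-\tau}$ and

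$$
\begin{aligned}
\partial_\tau\phi&=(1-2A)p+(2B-1)(1-p)+\theta(2p-1),\\
\partial_\tau\ln N&=-2\big[Ap^2+B(1-p)^2+(1+\theta)p(1-p)\big].
\end{aligned}
$$

Suppose $A,B>\frac12$. Let $p_*=(2B-1)/(2A+2B-2)$, and let $\phi_*$ be the corresponding value of $\phi$. Then

$$
\partial_\tau|\phi-\phi_*|\le-2(A+B-1)|p-p_*|+\theta .
$$

Because $\theta$ is integrable, $\phi$ stays bounded. Thus $|p-p_*|$ is comparable to $|\phi-\phi_*|$, and $p\to p_*$ exponentially in $\tau$. It follows that $N\propto e^{-\lambda\tau}$ asymptotically, with $\lambda=(4AB-1)/(2A+2B-2)$.

If instead $0<A<\frac12<B$, then $\partial_\tau\phi$ is eventually bounded below by a positive constant, so $p\to1$ exponentially. In this case $\phi-(1-2A)\tau$ converges and $N\propto e^{-2A\tau}$.

In both cases $N\propto1/t$ at long times. From $C=2\sqrt{\theta p(1-p)}$ we obtain

$$
C\propto N^{\nu},\qquad
\nu=\begin{cases}\dfrac{A+B-1}{4AB-1},&A,B>\frac12,\\[2ex]\dfrac{1-A}{2A},&0<A<\frac12<B.\end{cases} \tag{17}
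$$

For equal loss constants the contrast falls as $t^{-1/3}$, whereas the equations of Ref. [4] keep it constant.

## VI. Ramsey solution for a stretched-state clock

In the $^{87}$Rb clock, state 1 is $|F=1,m_F=-1\rangle$ and has no intrastate two-body loss, so $\Gamma_{11}=0$. Take $\Gamma_1=\Gamma_2=\Gamma_0$ and $\Omega=\Gamma_d=0$. The constants $\Gamma_{12}>0$ and $\Gamma_{22}$ are arbitrary, as is the initial state, with $y_0>0$.

One-body loss is removed by

$$
\rho=e^{-\Gamma_0t}\tilde\rho,\qquad s=\frac{\Gamma_{12}}{2\Gamma_0}\big(1-e^{-\Gamma_0t}\big),
$$

where $s=\Gamma_{12}t/2$ if $\Gamma_0=0$. Equation (7) becomes

$$
\partial_s\tilde x=-\tilde x\tilde y-\tilde c,\qquad
\partial_s\tilde y=-2B\tilde y^2-\tilde x\tilde y-\tilde c,\qquad
\partial_s\tilde c=-2\big[\tilde x+(B+1)\tilde y\big]\tilde c .
$$

Introduce $v=c/y^2$ and $w=\det\rho/y^2$, so that $x/y=v+w$. Let primes denote derivatives with respect to $u=\int_0^s\tilde y\,ds'$. The system is now triangular:

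$$
v'=2v(v+B-1),\qquad w'=w(w+3v+2B-1),\qquad (\ln\tilde y)'=-2B-2v-w. \tag{18}
$$

The first equation is logistic and the second is of Bernoulli type. Define

$$
U(u)=1-v_0\,\frac{e^{2(B-1)u}-1}{B-1},\qquad
Z(u)=1-w_0\int_0^u\frac{e^{(2B-1)q}}{U(q)^{3/2}}\,dq, \tag{19}
$$

with $U=1-2v_0u$ at $B=1$. For $B>1$ and $v_0>0$, the substitution $q\mapsto v_0e^{2(B-1)q}/(v_0+B-1)$ expresses $Z$ through incomplete beta functions.

The functions

$$
v=\frac{v_0e^{2(B-1)u}}{U},\qquad w=\frac{w_0e^{(2B-1)u}}{U^{3/2}Z}
$$

satisfy $U'=-2vU$ and $Z'=-wZ$, and hence solve Eq. (18). The integrals entering the collisional phase are $\int y\,dt=2u/\Gamma_{12}$ and $\int x\,dt=-(2/\Gamma_{12})\ln(Z\sqrt U)$. The full solution is

$$
\begin{aligned}
x&=y_0e^{-\Gamma_0t}\big(v_0e^{-2u}Z+w_0e^{-u}U^{-1/2}\big),\\
y&=y_0e^{-\Gamma_0t}e^{-2Bu}UZ,\\
\rho_{12}&=\rho_{12}(0)\,e^{(i\Delta_R-\Gamma_0)t}\,\big(Z\sqrt U\big)^{1-2i\chi_1/\Gamma_{12}}\,e^{-(B+1-2i\chi_2/\Gamma_{12})u},
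\end{aligned} \tag{20}
$$

where $u$ is determined by

$$
\frac{\Gamma_{12}}{2\Gamma_0}\big(1-e^{-\Gamma_0t}\big)=\int_0^u\frac{e^{2Bq}\,dq}{y_0\,U(q)Z(q)}. \tag{21}
$$

Let $u_*$ be the first zero of $UZ$, or infinity if there is none. The right-hand side of Eq. (21) increases on $[0,u_*)$. It diverges at $u_*$, because $0<\tilde y\le1$ at every finite $s$. The solution therefore covers all times.

For $\Gamma_0=0$, Eq. (20) gives the population trapping discussed in Ref. [4] as a function of the coherence. Let $B\ge\frac12$ and $w_0>0$. Then $Z$ has a zero, since the integrand in Eq. (19) is at least 1. That zero precedes any zero of $U$, at which the integral would diverge. The trapped population is

$$
x_\infty=y_0w_0\,e^{-u_*}\,U(u_*)^{-1/2},\qquad Z(u_*)=0. \tag{22}
$$

For equal initial populations, $v_0=\theta_0$ and $w_0=1-\theta_0$. The two extreme cases of Eq. (20) are

$$
\frac{x_\infty}{x_0}=B^{-1/(B-1)}\quad(\theta_0=1),\qquad
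\frac{x_\infty}{x_0}=(2B)^{-1/(2B-1)}\quad(\theta_0=0). \tag{23}
$$

The equations of Ref. [4] give the first value for every $\theta_0$.

## VII. Discussion

The measured $^{87}$Rb constants are $\gamma_{12}^{\rm BEC}=1.51(18)\times10^{-14}$ cm$^3$ s$^{-1}$ and $\gamma_{22}^{\rm BEC}=8.1(3)\times10^{-14}$ cm$^3$ s$^{-1}$ [17], so $B\approx5.4$. By Eq. (23), two-body collisions eventually remove 32% of state 1 from a coherent cloud and 22% from a dephased one. A direct test is to compare the state-1 decay after a $\pi/2$ pulse with and without deliberate dephasing. At a fixed pair of populations, the interstate rate should be proportional to $1+\theta$.

The first experiment of Ref. [2] had $\bar n\approx10^{12}$ cm$^{-3}$, $\omega/2\pi\approx8$ Hz, $\gamma_c\approx2$ s$^{-1}$ and $\Delta_0/2\pi\approx0.08$ Hz. For $\delta_E=\Delta_0(E/k_BT-3)$ we have $\delta=\sqrt3\,\Delta_0$. With $\Gamma_d=0$ and an assumed background rate of $0.15$ s$^{-1}$, the bound in Eq. (14) is below $5\times10^{-3}$ at $t=1$ s. At this density $\Gamma_{12}/2\approx0.015$ s$^{-1}$, so the depolarization in Eq. (15) is slow. It matters more in denser clouds or for species with stronger interstate loss.

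The depolarization has a simple origin. Two bosons meet at a point only in a symmetric spin state, so loss spares singlet pairs. A related ordering of lifetimes has been found in the one-dimensional Yang–Gaudin gas [18]. Fermions lose singlets instead, which selects pure states [11].

The results have the following limits. The Wick closure and the relaxation-time form of Eq. (8) are standard modeling assumptions, and we have not bounded their error relative to the many-body dynamics. Everything after them is exact or carries the stated error. Equations (14) and (16) use the infinite-range kernel, and Eq. (14) does not control the fringe phase. Equations (20) and (21) require equal one-body rates and no pure dephasing during the free evolution; otherwise Eq. (7) must be integrated.
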